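\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Optimal existence and regularity results for second-order monotone differential inclusions on the positive half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the inclusion $p(t)u''+q(t)u'\in Au+f(t)$, $t>0$, with $u(0)=x\in\overline{D(A)}$, where $A$ is a maximal monotone operator in a real Hilbert space. G.~Moro\c{s}anu solved this problem for bounded $p,q$ with $\operatorname{ess\,inf}p>0$ and $q^+\in L^1(0,\infty)$, obtaining strong solutions when $f$ is locally square integrable and lies in a weighted $L^1$ space. We prove existence and uniqueness under purely local assumptions on $p$ and $q$, with the optimal weight for $f$. We then show that every weak solution is twice differentiable and satisfies the inclusion almost everywhere. It is a strong solution as soon as $f$ is locally in $L(\log L)^{1/2}$, and no larger Orlicz class has this property. Maximal $L^r$ regularity holds for $1<r\le2$, and fails for $r=1$ and for every $r>2$. The main tool is an energy which decreases along a sandpile process.

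\medskip\noindent\textbf{Keywords.} Strong solution, weak solution, maximal regularity, Orlicz class, smoothing effect, divisible sandpile
\end{abstract}

\section{Introduction}

Throughout, $H$ is a real Hilbert space with inner product $(\cdot,\cdot)$ and norm $|\cdot|$. We are concerned with the inclusion
\begin{equation}\tag{$E$}\label{E}
Lu(t):=p(t)u''(t)+q(t)u'(t)\in Au(t)+f(t)\quad\text{for a.a. }t>0,
\end{equation}
together with
\begin{equation}\tag{$B$}\label{B}
u(0)=x\in\overline{D(A)},
\end{equation}
under the following hypotheses:

\medskip\noindent$(H1)$\quad $A\colon D(A)\subset H\to H$ is maximal monotone, possibly set-valued, and $0\in A0$;

\smallskip\noindent$(H2)$\quad $p>0$ a.e., $1/p,\ q/p\in L^1_{loc}((0,\infty))$, and $1/a,\ b\in L^1(0,1)$, where $a$ is a positive solution of $pa'=qa$ and $b=a/p$.

\medskip\noindent The last part of $(H2)$ is automatic if $1/p$ and $q/p$ are integrable near $0$. Nothing is assumed about $p$ and $q$ at infinity. Set
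\[
s(t)=\int_0^t\frac{d\tau}{a(\tau)},\qquad S=s(\infty)\in(0,\infty],\qquad h(t)=1-\frac{s(t)}{S},
\]
so that $h\equiv1$ if $S=\infty$. The Green function of $L$ relative to $b\,dt$ is
\[
G(t,\tau)=s(\min\{t,\tau\})\,h(\max\{t,\tau\}).
\]
Our hypothesis on the measurable function $f$ is

\medskip\noindent$(H3)$\quad $\displaystyle\int_0^\infty\min\{s,1\}\,h\,b\,|f|\,dt<\infty$,

\medskip\noindent and the problem is completed by the condition
\begin{equation}\tag{$C$}\label{C}
\lim_{t\to\infty}u(t)/s(t)=0.
\end{equation}
For the standard facts on monotone operators used below see \cite{Ba2,Br2}.

Let us recall the earlier work. Bounded solutions of $u''\in Au$ were constructed by Barbu \cite{Ba1} and Brezis \cite{Br1}, and in Banach spaces by Poffald and Reich \cite{PR}. V\'eron \cite{Ve} treated smooth variable coefficients, and the role of $S=\infty$ in the uniqueness of bounded solutions goes back to him. Khatibzadeh and Moro\c{s}anu \cite{KM} introduced weak solutions of $u''\in Au+f$ and found a bounded one whenever $tf\in L^1(0,\infty;H)$.

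Our starting point is the extension of this result by Moro\c{s}anu \cite[Theorems 3.3 and 3.4]{Mo}. He assumes
\begin{equation}\label{old}
p,q\in L^\infty(0,\infty),\qquad\operatorname{ess\,inf}p>0,\qquad q^+\in L^1(0,\infty),
\end{equation}
and $t\sqrt{a_-}\,f\in L^1(0,\infty;H)$, where $a_-(t)=\exp(-\int_0^tq^-/p)$. He obtains a unique weak solution with $a_-|u|^2$ bounded, which is strong if $f\in L^2_{loc}([0,\infty);H)$. In other papers he replaced $q^+\in L^1$ by a strict sign condition on $q$ \cite{Mo1}, or by $\operatorname{ess\,inf}[(q/p)^2+2(q/p)']>0$ \cite{Mo2}. Hauer, He and Liu \cite{HHL} handled the singular case $p\equiv1$, $q=c/t$, $|c|<1$, with $f\equiv0$. All these coefficients satisfy $(H2)$. To our knowledge, for a general $A$ the inclusion itself has been shown to hold only when $f$ is locally square integrable.

The aim of this paper is to find the exact conditions, both at infinity and locally. We prove the following.
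\begin{itemize}
\item Under $(H1)$--$(H3)$, problem \eqref{E}, \eqref{B}, \eqref{C} has a unique weak solution (Theorem \ref{t1}). Neither $(H3)$ nor \eqref{C} can be relaxed.
\item Every weak solution is twice differentiable a.e.\ and satisfies \eqref{E} a.e., with no further hypothesis on $f$ (Theorem \ref{t2}).
\item Weak solutions are strong if $f$ is locally in $L(\log L)^{1/2}$, and $Lu$ is locally in $L^r$ if $f$ is, for $1<r\le2$ (Theorem \ref{t3}). The Orlicz class and the range of $r$ are optimal (Propositions \ref{p1} and \ref{p2}).
\end{itemize}
The last two statements appear to be new even for $u''\in Au+f$.

As to the method, existence is obtained from two-point problems on expanding intervals, as in \cite{KM,Mo}, after the classical passage to the natural scale $s$. Regularity needs a different idea. The usual estimate comes from multiplying \eqref{E} by $Au$, and this is tied to $L^2$. We instead discretize, pour mass into the nodes, and eliminate each node when it is full. This is a version of the divisible sandpile of Levine and Peres \cite{LP}, the discrete form of partial balayage \cite{GS}. Partial balayage was recently used for weak type bounds on Riesz transforms by Ouyang, Spector and Stockdale \cite{OSS}, and $L(\log L)^{1/2}$ is a known endpoint class for linear multipliers \cite{TW}. The new point here is that the monotonicity of $A$ makes a quadratic energy decrease along the process (Lemma \ref{fill}).

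\section{Some auxiliary results}

Put $\sigma=s(t)$, $v(\sigma)=u(t)$, $g(\sigma)=f(t)$ and $m(\sigma)=a(t)b(t)$. Then \eqref{E} becomes
\begin{equation}\label{nat}
v''\in m\,(Av+g)\quad\text{a.e. in }(0,S).
\end{equation}
Here $m\in L^1_{loc}([0,S))$, $m>0$ a.e., and
\[
m\,d\sigma=b\,dt,\qquad v''/m=Lu,\qquad|v'|^2d\sigma=a|u'|^2dt.
\]
On $(0,\infty)$ the map $s$ is a $C^1$ diffeomorphism with locally absolutely continuous derivative, so it preserves null sets and the class $W^{2,1}_{loc}$. All proofs are written in the variable $\sigma$, and we keep the letters $h,G$ for the transformed functions.

In this section $J=[\alpha,\beta]\subset[0,S)$, and $G_J$ is the Dirichlet Green function of $-d^2/d\sigma^2$ on $J$. We write $L^r_m$, $L^r_b$, $L^r_\mu$ for the $H$-valued Lebesgue spaces of the measures $m\,d\sigma$, $b\,dt$, $\mu$. For $g\in L^1_m(J)$, a \emph{solution on $J$} is a function $v\in W^{2,1}(J;H)$ satisfying \eqref{nat} a.e.\ in $J$. The Yosida approximation $A_\varepsilon$ of $A$ is Lipschitz and satisfies $(H1)$, and $A^0$ denotes the minimal section of $A$.

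\begin{lemma}\label{comp}
Let $v,\tilde v$ be solutions on $J$ corresponding to $g,\tilde g$, and let $z=v-\tilde v$. Then
\begin{equation}\label{cmp}
|z(\sigma)|\le\frac{(\beta-\sigma)|z(\alpha)|+(\sigma-\alpha)|z(\beta)|}{\beta-\alpha}+\int_JG_J(\sigma,\cdot)\,m|g-\tilde g|.
\end{equation}
Moreover, with $M=\max_J|v|$ and $d(\sigma)=(\sigma-\alpha)(\beta-\sigma)/(\beta-\alpha)$,
\begin{equation}\label{en}
\int_Jd\,|v'|^2\le M^2+M\int_Jd\,m|g|.
\end{equation}
If $v(\alpha)=0$, then \eqref{en} also holds with $d(\sigma)=\beta-\sigma$.
\end{lemma}

\begin{proof}
For $\delta>0$, monotonicity gives
\[
\big((|z|^2+\delta)^{1/2}\big)''\ge(|z|^2+\delta)^{-1/2}(z'',z)\ge-m|g-\tilde g|.
\]
Apply Green's formula and let $\delta\to0$ to get \eqref{cmp}. Next, $\psi=|v|^2/2$ satisfies $\psi''\ge|v'|^2-Mm|g|$. For either choice of $d$, integration by parts gives $\int_Jd\,\psi''\le\psi(\alpha)+\psi(\beta)\le M^2$.
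\end{proof}

The next lemma is standard for more regular coefficients; compare \cite{AP} and \cite[Section 2]{Mo}.

\begin{lemma}\label{two}
Let $x,y\in D(A)$ and $g\in L^2_m(J)$. For each $\varepsilon>0$ there is $v_\varepsilon\in W^{2,1}(J;H)$ with
\[
v_\varepsilon''=m(A_\varepsilon v_\varepsilon+g),\qquad v_\varepsilon(\alpha)=x,\quad v_\varepsilon(\beta)=y.
\]
As $\varepsilon\to0$, $v_\varepsilon$ converges uniformly to a solution on $J$.
\end{lemma}

\begin{proof}
After subtracting the affine function with the given boundary values, we have an equation for a Lipschitz, strongly monotone map from $W^{1,2}_0(J;H)$ to its dual. Hence $v_\varepsilon$ exists. Let $\xi_\varepsilon=A_\varepsilon v_\varepsilon$. Since $(\xi_\varepsilon',v_\varepsilon')\ge0$ a.e.,
\[
\int_Jm(\xi_\varepsilon+g,\xi_\varepsilon)=\int_J(v_\varepsilon'',\xi_\varepsilon)\le(|A^0x|+|A^0y|)\max_J|v_\varepsilon'|.
\]
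Also $\max_J|v_\varepsilon'|\le|y-x|/(\beta-\alpha)+\int_Jm|\xi_\varepsilon+g|$. Thus $(\xi_\varepsilon)$ is bounded in $L^2_m(J)$. As $\xi_\varepsilon\in A(v_\varepsilon-\varepsilon\xi_\varepsilon)$, we get
\[
\int_J|v_\varepsilon'-v_\delta'|^2=-\int_Jm(\xi_\varepsilon-\xi_\delta,v_\varepsilon-v_\delta)\le-\int_Jm(\xi_\varepsilon-\xi_\delta,\varepsilon\xi_\varepsilon-\delta\xi_\delta)\le C(\varepsilon+\delta).
\]
So $v_\varepsilon$ converges uniformly to some $v$. A subsequence of $(\xi_\varepsilon)$ converges weakly in $L^2_m(J)$ to some $\xi$, and $v''=m(\xi+g)$. The realization of $A$ in $L^2_m(J)$ is demiclosed, so $\xi\in Av$ a.e.
\end{proof}

We turn to the main estimates. Let $\kappa$ be Lipschitz on $J$ and positive on $(\alpha,\beta)$, and put $d\mu=\kappa m\,d\sigma$. In Lemmas \ref{fill}--\ref{good} we assume that $w\in W^{2,1}(J;H)$ satisfies
\begin{equation}\label{kap}
(\kappa w')'=\kappa m\,(\xi+F),\qquad\xi=A_\varepsilon w,\quad F\in L^1_\mu(J),
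\end{equation}
and that each endpoint of $J$ is either \emph{free} ($\kappa=0$ there) or \emph{fixed} ($\kappa>0$ and $w=0$ there).

Let $Z$ be a finite set of nodes $\sigma_i\in(\alpha,\beta)$, which we identify with their indices. For $K\subset Z$ and $i\in K$, let $\chi_i^K$ be the continuous function on $J$ with these properties:
\begin{itemize}
\item $\chi_i^K(\sigma_j)=\delta_{ij}$ for $j\in K$;
\item $\kappa(\chi_i^K)'$ is constant on each component of $(\alpha,\beta)\setminus K$;
\item $\chi_i^K$ is constant near a free endpoint and vanishes at a fixed one.
\end{itemize}
Then $\chi_i^K\ge0$ and $\sum_i\chi_i^K\le1$, with equality between the extreme nodes of $K$. Define
\[
D_i^K:=\int_J\chi_i^K(\kappa w')'\,d\sigma=\sum_jk_{ij}\big(w(\sigma_j)-w(\sigma_i)\big),\qquad k_{ij}=\Big|\int_{\sigma_i}^{\sigma_j}\frac{d\sigma}{\kappa}\Big|^{-1}.
\]
The equality follows by integration by parts; the sum runs over the neighbors of $\sigma_i$ among the nodes of $K$ and the fixed endpoints. Put $\xi_i=\xi(\sigma_i)$. Since $w$ and $\xi$ vanish at fixed endpoints, summation by parts and the monotonicity of $A_\varepsilon$ give
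\begin{equation}\label{mon}
\sum_{i\in K}(\xi_i,D_i^K)\le0\qquad\text{for every }K\subset Z.
\end{equation}
If $j\in K$ and $i\in K\setminus\{j\}$, then $\chi_i^{K\setminus\{j\}}=\chi_i^K+\pi_i\chi_j^K$, where $\pi_i=\chi_i^{K\setminus\{j\}}(\sigma_j)$. Hence
\begin{equation}\label{elim}
D_i^{K\setminus\{j\}}=D_i^K+\pi_iD_j^K,\qquad\pi_i\ge0,\quad\sum_i\pi_i\le1.
\end{equation}
Finally, set
\begin{equation}\label{data}
m_i=\int_J\chi_i^Z\,d\mu>0,\qquad\varphi_i=D_i^Z-m_i\xi_i=\int_J\chi_i^Z\,(F+\xi-\xi_i)\,d\mu.
\end{equation}
As the mesh of $Z\cup\{\alpha,\beta\}$ tends to $0$, the measures $\sum m_i\delta_{\sigma_i}$ converge weakly to $\mu$.

\begin{lemma}\label{fill}
Given numbers $\omega_i>0$, $i\in Z$, let $\mathcal E_0=\frac12\sum|\varphi_i|^2/\omega_i$. For $\tau\ge0$ there are sets $K(\tau)\subset Z$, vectors $\varphi_i(\tau)$ for $i\in K(\tau)$, and nonincreasing functions $c_i(\tau)\in[0,m_i]$, with $c_i(\tau)=0$ for $i\notin K(\tau)$, such that
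\begin{gather}
D_i^{K(\tau)}=c_i(\tau)\xi_i+\varphi_i(\tau)\quad\text{for }i\in K(\tau),\label{f1}\\
\int_0^\infty\sum_ic_i(\tau)|\xi_i|^2\,d\tau\le\mathcal E_0,\qquad\sum_{i\in K(\tau)}|\varphi_i(\tau)|\le\Big(2\mathcal E_0\sum_i\omega_i\Big)^{1/2},\label{f2}\\
m_i-c_i(\tau)\ge\min\{\tau\omega_i,m_i\},\qquad\sum_i\big(m_i-c_i(\tau)\big)\le\tau\sum_i\omega_i.\label{f3}
\end{gather}
\end{lemma}

\begin{proof}
Think of $c_i(\tau)$ as the unused capacity of node $i$, which is being filled at a rate $\omega_i(\tau)$. Start from $K=Z$, $c_i(0)=m_i$, $\varphi_i(0)=\varphi_i$, $\omega_i(0)=\omega_i$. As long as $c_i>0$ for all $i\in K$, keep $K$ and the rates unchanged and let
\[
\dot c_i=-\omega_i(\tau),\qquad\dot\varphi_i=\omega_i(\tau)\xi_i\qquad(i\in K).
\]
When some $c_j$ reaches $0$, remove $j$ from $K$. For the remaining $i$, with $\pi_i$ as in \eqref{elim}, replace
\[
\varphi_i(\tau)\ \text{ by }\ \varphi_i(\tau)+\pi_i\varphi_j(\tau),\qquad\omega_i(\tau)\ \text{ by }\ \omega_i(\tau)+\pi_i\omega_j(\tau).
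\]
Simultaneous removals are made one after another.

The rate at a node of $K$ never decreases, and the sum of the rates over $K$ never increases. This gives \eqref{f3}, and shows that $K$ is empty after a finite time. Identity \eqref{f1} holds at $\tau=0$ and is preserved between removals. It is preserved at the removal of $j$ by \eqref{elim}, because at that moment $D_j^K=\varphi_j(\tau)$.

Consider the energy
\[
\mathcal E(\tau)=\frac12\sum_{i\in K(\tau)}\frac{|\varphi_i(\tau)|^2}{\omega_i(\tau)}.
\]
Between removals, \eqref{f1} and \eqref{mon} give
\[
\dot{\mathcal E}(\tau)=\sum_{i\in K(\tau)}(\varphi_i(\tau),\xi_i)\le-\sum_ic_i(\tau)|\xi_i|^2.
\]
At a removal $\mathcal E$ does not increase. Indeed, $\sum\pi_i\le1$ and, for the current values, the Cauchy--Schwarz inequality gives
\[
\frac{|\varphi_i+\pi_i\varphi_j|^2}{\omega_i+\pi_i\omega_j}\le\frac{|\varphi_i|^2}{\omega_i}+\pi_i\frac{|\varphi_j|^2}{\omega_j}.
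\]
The first inequality in \eqref{f2} follows. The second follows from $\mathcal E(\tau)\le\mathcal E_0$ and Cauchy--Schwarz.
\end{proof}

Define $\Phi(x)=\Psi(x)=x^2$ for $0\le x\le1$, and
\[
\Phi(x)=2x-1,\qquad\Psi(x)=x(1+2\log x)^{1/2}\qquad\text{for }x\ge1.
\]
Both functions are convex and increasing, and $\Psi(x)/x^2$ is nonincreasing. In particular $\Psi(x)\le x^2$ and $\Psi(x+y)\le2\Psi(x)+2\Psi(y)$.

\begin{lemma}\label{orl}
For every $\lambda>0$,
\begin{equation}\label{O}
\int\Phi(|\xi|/\lambda)\,d\mu\le3\int\Psi(|F|/\lambda)\,d\mu.
\end{equation}
On any $\sigma$-finite measure space, the validity of \eqref{O} for all $\lambda>0$ implies
\begin{equation}\label{Lr}
\|\xi\|_{L^r_\mu}\le6(r-1)^{-1/2}\|F\|_{L^r_\mu},\qquad1<r\le2.
\end{equation}
\end{lemma}

\begin{proof}
Write $\varphi_i=m_iF_i$ and apply Lemma \ref{fill} with $\omega_i=m_i\theta_i$, where $\theta_i>0$ will be chosen later. Let $y_i=m_i-c_i(\tau)$. By \eqref{f3},
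\begin{align*}
\sum(y_i-m_i/2)^+&=\sum y_i-\sum\min\{y_i,m_i/2\}\\
&\le\sum\tau\omega_i-\sum\min\{\tau\omega_i,m_i/2\}=\sum m_i(\tau\theta_i-1/2)^+.
\end{align*}
Since $m_i\le2c_i(\tau)+2(y_i-m_i/2)^+$, it follows that
\[
\sum m_i\min\{|\xi_i|,1/\tau\}^2\le2\sum c_i(\tau)|\xi_i|^2+2\tau^{-2}\sum m_i(\tau\theta_i-1/2)^+.
\]
Integrating over $0<\tau<1/\lambda$ and using \eqref{f2}, we obtain
\[
\lambda\sum m_i\Phi(|\xi_i|/\lambda)\le\sum m_i\Big(\frac{|F_i|^2}{\theta_i}+2\theta_i\log^+\frac{2\theta_i}{\lambda}\Big).
\]
Let $x_i=|F_i|/\lambda$. Choose $\theta_i=\lambda/2$ if $x_i\le1$, and $\theta_i=\frac12\lambda x_i(1+2\log x_i)^{-1/2}$ otherwise. In both cases the bracket is at most $3\lambda\Psi(x_i)$.

Now fix $\delta>0$. For a fine enough mesh, $|\xi-\xi_i|\le\delta$ on the support of $\chi_i^Z$, so \eqref{data} and Jensen's inequality yield
\[
\sum m_i\Phi(|\xi_i|/\lambda)\le3\int\Psi\big((|F|+\delta)/\lambda\big)\,d\mu.
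\]
Let the mesh and then $\delta$ tend to $0$. This proves \eqref{O}.

For $1<r<2$, multiply \eqref{O} by $\lambda^{r-1}$ and integrate over $\lambda>0$. We have
\[
\int_0^\infty\frac{\Phi(x)}{x^{r+1}}\,dx=\frac{2}{r(r-1)(2-r)},\qquad\int_0^\infty\frac{\Psi(x)}{x^{r+1}}\,dx\le\frac1{2-r}+\frac{\sqrt3}{(r-1)^{3/2}},
\]
the latter by the substitution $x=e^y$ on $(1,\infty)$ and Jensen's inequality. Hence $\|\xi\|_{L^r_\mu}^r\le3\sqrt3\,(r-1)^{-1/2}\|F\|_{L^r_\mu}^r$, which implies \eqref{Lr}. For $r=2$, multiply \eqref{O} by $\lambda^2$ and let $\lambda\to\infty$.
\end{proof}

\begin{lemma}\label{good}
Let $\Lambda>\|F\|_{L^1_\mu}$ and $\lambda>0$. If the mesh is fine enough, there are sets $\Gamma\subset K\subset Z$ such that $|\xi_i|\le\lambda$ for $i\in\Gamma$, $\sum_{i\notin\Gamma}m_i\le5\Lambda/\lambda$, and, for all $\zeta_i\in H$,
\begin{equation}\label{dual}
\Big|\sum_{i\in K}(\zeta_i,D_i^K)\Big|\le\Big(\lambda\Lambda\sum_im_i|\zeta_i|^2\Big)^{1/2}+2\Lambda\max_i|\zeta_i|.
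\end{equation}
\end{lemma}

\begin{proof}
By \eqref{data}, $\sum|\varphi_i|\le\Lambda$ for a fine mesh. Apply Lemma \ref{fill} with $\omega_i=|\varphi_i|+\Lambda/\#Z$, so that $\mathcal E_0\le\Lambda/2$ and $\sum\omega_i\le2\Lambda$. Take $\tau=1/\lambda$ and $K=K(\tau)$. As the $c_i$ are nonincreasing, \eqref{f2} gives
\[
\sum c_i(\tau)|\xi_i|^2\le\lambda\Lambda/2,\qquad\sum_{i\in K}|\varphi_i(\tau)|\le2\Lambda.
\]
Together with \eqref{f1} this proves \eqref{dual}. Let $\Gamma=\{i:c_i(\tau)\ge m_i/2,\ |\xi_i|\le\lambda\}$. By \eqref{f3}, the nodes with $c_i(\tau)<m_i/2$ have total mass at most $4\Lambda/\lambda$. The other nodes outside $\Gamma$ have total mass at most $2\lambda^{-2}\sum c_i(\tau)|\xi_i|^2\le\Lambda/\lambda$.
\end{proof}

To localize these estimates we adapt the cubic cut-off used in \cite{Mo}, where it is credited to Bruck. Let
\[
\vartheta(\sigma)=\int_0^\sigma\min\{m,1\};\qquad\text{in the variable }t,\quad\vartheta(t)=\int_0^t\min\{b,1/a\}.
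\]

\begin{lemma}\label{cut}
Let $w\in W^{2,1}(J;H)$ satisfy $w''=m(A_\varepsilon w+g)$ with $g\in L^1_m(J)$. For $\delta>0$ put $\kappa=\rho^3$, where
\[
\rho=\min\big\{1,\ (\vartheta-\vartheta(\alpha))/\delta,\ (\vartheta(\beta)-\vartheta)/\delta\big\}.
\]
If $w(\alpha)=0$, the second entry may be omitted. Then \eqref{kap} holds, each endpoint is free or fixed, and $F=g+R$, where $\|R\|_{L^2_\mu}$ is bounded in terms of $\delta$, $J$, $\max_J|w|$ and $\|g\|_{L^1_m}$ only.
\end{lemma}

\begin{proof}
We have $R=\kappa'w'/(\kappa m)$ and $|\kappa'|\le3\rho^2\min\{m,1\}/\delta$. Also $\rho\le2d/\delta$, with the appropriate $d$ from Lemma \ref{comp}. Therefore
\[
|R|^2\kappa m\le9\delta^{-2}\rho|w'|^2\le18\delta^{-3}d\,|w'|^2,
\]
and \eqref{en} applies.
\end{proof}

\section{Main Results}

We first fix the notions of solution. In both definitions $f\in L^1_b(I)$ for every compact interval $I\subset(0,\infty)$.

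\begin{definition}
A \textbf{strong solution} of \eqref{E} is a function $u\in C([0,\infty);H)\cap W^{2,1}_{loc}((0,\infty);H)$ which satisfies \eqref{E} a.e.
\end{definition}

\begin{definition}\label{weak}
A function $u\in C([0,\infty);H)$ is a \textbf{weak solution} of \eqref{E} if, on every compact interval $I\subset(0,\infty)$, it is the uniform limit of functions $u_n\in W^{2,1}(I;H)$ satisfying $Lu_n\in Au_n+f_n$ a.e.\ in $I$, with $f_n\to f$ in $L^1_b(I)$.
\end{definition}

The weak solutions of \cite{KM,Mo} are weak solutions in this sense. A weak solution takes its values in $\overline{D(A)}$. Inequality \eqref{cmp} extends to weak solutions, first for $\alpha>0$ by approximation, and then for $\alpha=0$ by continuity and monotone convergence.

\begin{theorem}\label{t1}
Assume $(H1)$--$(H3)$ and let $x\in\overline{D(A)}$. Then \eqref{E}, \eqref{B}, \eqref{C} has a unique weak solution $u$. If $\tilde u$ corresponds to data $\tilde x,\tilde f$, then
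\begin{equation}\label{stab}
|u(t)-\tilde u(t)|\le h(t)|x-\tilde x|+\int_0^\infty G(t,\tau)\,b(\tau)|f(\tau)-\tilde f(\tau)|\,d\tau,\qquad t\ge0.
\end{equation}
Moreover, $\sqrt{sa}\,u'\in L^2(0,T;H)$ for all $T>0$. If $\int_0^\infty shb|f|\,dt<\infty$, then $u$ is bounded and $\sqrt{sha}\,u'\in L^2(0,\infty;H)$.
\end{theorem}

\begin{proof}
Let $\gamma(\tau)=\min\{\tau,1\}h(\tau)$ for $0<\tau<S$, so that $(H3)$ reads $\int\gamma m|g|<\infty$. For $\beta<S$ we have
\[
G_{[0,\beta]}(\sigma,\tau)\le G(\sigma,\tau)\le\max\{\sigma,1\}\gamma(\tau).
\]
Put $P(\sigma)=\int_0^SG(\sigma,\cdot)\,m|g|$. As $\sigma\to S$ we have $h(\sigma)/\sigma\to0$ and, by dominated convergence, $P(\sigma)/\sigma\to0$.

Choose $\beta_n\uparrow S$ and $x_n\in D(A)$ with $x_n\to x$, and let $g_n=g\mathbf 1_{\{|g|\le n\}}$. By Lemma \ref{two} there is a solution $v_n$ on $[0,\beta_n]$ for $g_n$, with $v_n(0)=x_n$ and $v_n(\beta_n)=0$. Comparison with the zero solution in \eqref{cmp} gives
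\begin{equation}\label{bd}
|v_n(\sigma)|\le h(\sigma)|x_n|+P(\sigma).
\end{equation}
For $k>n$ and $\sigma\le\beta_n$, \eqref{cmp} and \eqref{bd} give
\[
|v_k(\sigma)-v_n(\sigma)|\le|x_k-x_n|+\sigma\,\frac{h(\beta_n)|x_k|+P(\beta_n)}{\beta_n}+\max\{\sigma,1\}\int_{\{|g|>n\}}\gamma m|g|.
\]
So $v_n$ converges uniformly on compact subsets of $[0,S)$ to a weak solution $v$ with $v(0)=x$. By \eqref{bd}, $v(\sigma)/\sigma\to0$ as $\sigma\to S$, which is \eqref{C}.

For any two weak solutions satisfying \eqref{C}, apply \eqref{cmp} on $[0,\beta]$ and let $\beta\to S$. This gives \eqref{stab}, and hence uniqueness.

Finally, apply \eqref{en} to $v_n$ on $[0,\beta]$ and let $n\to\infty$. With $M=\max_{[0,\beta]}|v|$ we get
\[
\int_0^\beta\sigma(1-\sigma/\beta)|v'|^2\,d\sigma\le M^2+M\int_0^\beta\sigma hm|g|\,d\sigma.
\]
Since $P\le\int_0^S\tau hm|g|\,d\tau$, the remaining assertions follow from this inequality and \eqref{bd}.
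\end{proof}

The next two theorems apply to all weak solutions, whatever their behavior at infinity. Both proofs use the following approximation.

Let $v$ be a weak solution and let $g\in L^1_m(J)$, where $J=[\alpha,\beta]\subset[0,S)$. Approximate $v(\alpha)$ and $v(\beta)$ by points of $D(A)$, and let $g_n=g\mathbf 1_{\{|g|\le n\}}$. By \eqref{cmp}, the corresponding solutions from Lemma \ref{two} converge uniformly to $v$. Using that lemma again, we find $\varepsilon_n\to0$ and $w_n\in W^{2,1}(J;H)$ such that
\begin{equation}\label{app}
w_n''=m(\xi_n+g_n),\qquad\xi_n=A_{\varepsilon_n}w_n,\qquad w_n\to v\ \text{ uniformly on }J.
\end{equation}
If $v(\alpha)=0$, we can take $w_n(\alpha)=0$. For fixed $\delta$, Lemma \ref{cut} shows that $w_n$ satisfies \eqref{kap} with
\begin{equation}\label{Fn}
F_n=g_n+R_n,\qquad C_0:=\sup_n\|R_n\|_{L^2_\mu}<\infty.
\end{equation}

We say that $u$ is \emph{twice differentiable} at $t$ (in the sense of Peano) if there are vectors $u'(t)$, $u''(t)$ such that
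\[
u(t+\tau)=u(t)+\tau u'(t)+\tfrac12\tau^2u''(t)+o(\tau^2)\quad\text{as }\tau\to0.
\]
If $u\in W^{2,1}_{loc}$, these vectors exist a.e.\ and agree with the usual derivatives. In particular $s$ is twice differentiable a.e., so this property of $u$ at a.a.\ $t$ is equivalent to the same property of $v$, and $Lu=v''/m$ a.e.

\begin{theorem}\label{t2}
Assume $(H1)$ and $(H2)$, and let $u$ be a weak solution of \eqref{E}. Then, for a.a.\ $t>0$, $u$ is twice differentiable at $t$, $u(t)\in D(A)$, and $Lu(t)\in Au(t)+f(t)$. Moreover, for every compact interval $I\subset(0,\infty)$,
\[
\sup_{\lambda>0}\ \lambda\int_{I\cap\{|Lu|>\lambda\}}b\,dt<\infty.
\]
\end{theorem}

\begin{proof}
Let $J\subset(0,S)$ and let $J'$ be a compact interval in its interior. Take $w_n$ as in \eqref{app}, with both endpoints free and $\delta$ so small that $\kappa=1$ on $J'$. Fix $\Lambda>\sup_n\|F_n\|_{L^1_\mu}$ and $\lambda>0$.

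\emph{Step 1. On a large set, $v$ coincides with a function whose derivative has bounded variation.}
Apply Lemma \ref{good} to $w_n$ with mesh less than $1/n$, obtaining $\Gamma_n\subset K_n$. Let
\[
W_n=\sum_{i\in K_n}w_n(\sigma_i)\chi_i^{K_n}.
\]
The $W_n$ are uniformly bounded, $\kappa W_n'=0$ near $\alpha$, and $(\kappa W_n')'=\sum_iD_i^{K_n}\delta_{\sigma_i}$. By \eqref{dual}, $\sum_i|D_i^{K_n}|$ is bounded in $n$. So the $W_n$ are uniformly Lipschitz on $J'$, and after passing to a subsequence they converge weakly in $W^{1,2}(J';H)$ to some $W$.

Let $n\to\infty$ in \eqref{dual} with $\zeta_i=\zeta(\sigma_i)$, where $\zeta$ is a $C^1$ function supported in the interior of $J'$. We find that $W'$ has bounded variation and that
\begin{equation}\label{dW}
\Big|\int(\zeta,dW')\Big|\le(\lambda\Lambda)^{1/2}\|\zeta\|_{L^2_\mu}+2\Lambda\sup|\zeta|.
\end{equation}
By approximation, \eqref{dW} holds for all bounded Borel $\zeta$ with separable range which vanish outside the interior of $J'$. Since $H$ has the Radon--Nikod\'ym property \cite{DU}, $W'$ is differentiable a.e., and $W''$ is the density of the absolutely continuous part of $dW'$.

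Let $E$ be the closed set of all cluster points of sequences whose $n$th term lies in $\Gamma_n\cap J'$. Any compact subset of $\operatorname{int}J'\setminus E$ has a neighborhood which misses $\Gamma_n$ for large $n$. The weak convergence of the discrete measures to $\mu$ therefore gives
\begin{equation}\label{E5}
\mu(J'\setminus E)\le5\Lambda/\lambda.
\end{equation}
At the nodes of $\Gamma_n$ we have $W_n=w_n$, $|\xi_n|\le\lambda$ and $\xi_n\in A(w_n-\varepsilon_n\xi_n)$. Using the uniform Lipschitz bound and the demiclosedness of $A$, we conclude that
\[
v(\sigma)=W(\sigma)\in D(A)\quad\text{and}\quad|A^0v(\sigma)|\le\lambda\qquad\text{for all }\sigma\in E.
\]

\emph{Step 2. $v$ is twice differentiable a.e.}
Put $y=A^0v$ on $E$, let $\nu$ be the variation function of $W'$, and define $Q=(y,W')+2\lambda\nu$ on $E$. Let $\sigma_1<\sigma_2$ be points of $E$, and write
\[
I=[\sigma_1,\sigma_2],\qquad l=\sigma_2-\sigma_1,\qquad[X]=X(\sigma_2)-X(\sigma_1).
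\]
The vector $[v]/l$ is the mean of $W'$ over $I$, so it differs from each value of $W'$ on $I$ by at most $[\nu]$. Hence
\begin{equation}\label{Q}
0\le\Delta:=([y],[v])\le l\,[Q].
\end{equation}
Thus $Q$ is bounded and nondecreasing on $E$. Extend it to a nondecreasing function on $J'$.

Let $v_I$ and $y_I$ be the affine functions which agree with $v$ and $y$ at $\sigma_1,\sigma_2$. Let $\eta\in Az$ and $\sigma=(1-\theta)\sigma_1+\theta\sigma_2\in I$. Add the monotonicity inequalities $(\eta-y(\sigma_j),z-v(\sigma_j))\ge0$, $j=1,2$, with weights $1-\theta$ and $\theta$. The result is
\[
\big(\eta-y_I(\sigma),\,z-v_I(\sigma)\big)\ge-\theta(1-\theta)\Delta\ge-\Delta/4.
\]
Now let $\tilde v_n$, $\tilde g_n$ be approximations on $J$ as in Definition \ref{weak}, and put $z_n=\tilde v_n-v_I$. Then, on $I$,
\[
(|z_n|^2/2)''\ge(\tilde v_n'',z_n)\ge-m(|\tilde g_n|+\lambda)|z_n|-m\Delta/4.
\]
Apply Green's formula, use $G_I\le l/4$, and let $n\to\infty$. Since $z_n\to0$ at $\sigma_1$ and $\sigma_2$, the number $M=\max_I|v-v_I|$ satisfies
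\[
M^2\le\frac l2\,M\int_Im(|g|+\lambda)+\frac l8\,\Delta\int_Im.
\]
By \eqref{Q}, this gives $M\le l\big(\int_Im(|g|+\lambda+1)+[Q]\big)$. Also $|W-v_I|\le l[\nu]$ on $I$. Therefore
\begin{equation}\label{gap}
\max_I|v-W|\le l\,[V],\qquad V(\sigma):=\nu(\sigma)+Q(\sigma)+\int_\alpha^\sigma m(|g|+\lambda+1).
\end{equation}

The function $V$ is nondecreasing. Hence almost every $\sigma\in E$ is a density point of $E$ at which $V$ and $W'$ are differentiable. Fix such a $\sigma$. If $\tau$ is small and $\sigma+\tau\notin E$, then $\sigma+\tau$ lies in a gap $I$ of $E$ of length $l=o(\tau)$, and $[V]=O(\tau)$ for this gap. By \eqref{gap},
\[
v(\sigma+\tau)-W(\sigma+\tau)=o(\tau^2).
\]
So $v$ is twice differentiable at $\sigma$, with $v''(\sigma)=W''(\sigma)$. As $\lambda$ is arbitrary and $m>0$ a.e., \eqref{E5} shows that $v$ is twice differentiable a.e.\ in $J'$.

\emph{Step 3. The weak type bound.}
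Let $B$ be the set $E\cap\operatorname{int}J'\cap\{|W''|>\lambda m\}$, from which we remove a null set carrying the singular part of $dW'$. Taking $\zeta=\mathbf 1_BW''/|W''|$ in \eqref{dW}, we get
\[
\lambda\mu(B)\le(\lambda\Lambda\mu(B))^{1/2}+2\Lambda,
\]
so $\lambda\mu(B)\le4\Lambda$. With \eqref{E5} this gives $\mu(J'\cap\{|v''|>\lambda m\})\le9\Lambda/\lambda$, where $\Lambda$ does not depend on $\lambda$.

\emph{Step 4. The inclusion.}
Let $\sigma\in J'$ be a Lebesgue point of $m$ and of $mg$, at which $m(\sigma)>0$ and $v$ is twice differentiable. Let $\eta\in Az$ and $\psi=|v-z|^2/2$. The approximations $\tilde v_n$ satisfy
\[
(|\tilde v_n-z|^2/2)''\ge|\tilde v_n'|^2+m(\tilde g_n+\eta,\tilde v_n-z).
\]
Integrate this against $(\tau-|\cdot-\sigma|)^+$, apply Jensen's inequality to the term $|\tilde v_n'|^2$, and let $n\to\infty$. We obtain
\begin{align*}
\psi(\sigma+\tau)+\psi(\sigma-\tau)-2\psi(\sigma)\ge{}&\tau^{-2}\Big|\int_0^\tau\big(v(\sigma+\theta)-v(\sigma-\theta)\big)\,d\theta\Big|^2\\
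&+\int(\tau-|\cdot-\sigma|)^+\,m\,(g+\eta,v-z).
\end{align*}
Divide by $\tau^2$ and let $\tau\to0$. The terms $|v'(\sigma)|^2$ on the two sides cancel, leaving
\[
\big(v''(\sigma)/m(\sigma)-g(\sigma)-\eta,\ v(\sigma)-z\big)\ge0.
\]
This holds whenever $\eta\in Az$. By maximality, $v''(\sigma)/m(\sigma)-g(\sigma)\in Av(\sigma)$.
\end{proof}

\begin{theorem}\label{t3}
Assume $(H1)$ and $(H2)$. Let $u$ be a weak solution of \eqref{E}, and let $1<r\le2$.
\begin{enumerate}
\item[(i)] If $b|f|\log^{1/2}(e+|f|)\in L^1_{loc}((0,\infty))$, then $u$ is a strong solution.
\item[(ii)] If $b|f|^r\in L^1_{loc}((0,\infty))$, then $b|Lu|^r\in L^1_{loc}((0,\infty))$.
\item[(iii)] If $b|f|^r\in L^1_{loc}([0,\infty))$, then $\vartheta^3b|Lu|^r\in L^1_{loc}([0,\infty))$. If in addition $u(0)\in D(A)$, the factor $\vartheta^3$ can be omitted.
\item[(iv)] If $(H3)$ holds and $u$ is the solution of Theorem \ref{t1} with $x=0$, then
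\[
\int_0^\infty\Phi\Big(\frac{|Lu-f|}{\lambda}\Big)\,b\,dt\le3\int_0^\infty\Psi\Big(\frac{|f|}{\lambda}\Big)\,b\,dt\qquad\text{for all }\lambda>0,
\]
and $\|Lu-f\|_{L^r_b}\le6(r-1)^{-1/2}\|f\|_{L^r_b}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take $J\subset(0,S)$ and $w_n$ as in \eqref{app}. By \eqref{O} and \eqref{Fn},
\[
\int_{\{|\xi_n|>\lambda\}}|\xi_n|\,d\mu\le\lambda\int\Phi(|\xi_n|/\lambda)\,d\mu\le6\int\lambda\Psi(|g|/\lambda)\,d\mu+\frac{6C_0^2}{\lambda}.
\]
For $\lambda\ge1$ we have $\lambda\Psi(|g|/\lambda)\le\Psi(|g|)$, which is integrable by assumption. Also $\lambda\Psi(|g|/\lambda)\to0$ pointwise as $\lambda\to\infty$. So $(\xi_n)$ is uniformly integrable. Since $H$ is reflexive, Dunford's theorem \cite[Section IV.2]{DU} gives a subsequence converging weakly in $L^1_\mu(J)$ to some $\xi$. By \eqref{app}, $v''=m(\xi+g)$ in $(\alpha,\beta)$ in the sense of distributions. Thus $v\in W^{2,1}_{loc}((0,S);H)$, and the inclusion holds by Theorem \ref{t2}.

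(ii), (iii) Suppose $g\in L^r_m(J)$. By \eqref{Lr} and \eqref{Fn}, $(\xi_n)$ is bounded in $L^r_\mu(J)$, so its weak limit $v''/m-g$ lies in $L^r_\mu(J)$. Taking $\alpha>0$ gives (ii). Taking $\alpha=0$ gives the first part of (iii), because then $\kappa=(\vartheta/\delta)^3$ near $0$.

If $x=u(0)\in D(A)$, choose $y\in Ax$ and replace $A$, $v$, $g$ by $A(\cdot+x)-y$, $v-x$, $g+y$. This preserves $(H1)$ and makes $v(0)=0$. We can then treat $0$ as a fixed endpoint, with $\kappa=1$ near $0$, and the same argument gives the second part of (iii).

(iv) We may assume $\int\Psi(|g|)m<\infty$. In the proof of Theorem \ref{t1} take $x_n=0$. By Lemma \ref{two}, replace $v_n$ by a Yosida approximation $w_n$ within uniform distance $1/n$, and let $\xi_n=w_n''/m-g_n$. Lemma \ref{orl}, with $\kappa\equiv1$ and both endpoints fixed, gives
\[
\int_0^{\beta_n}\Phi(|\xi_n|/\lambda)\,m\le3\int_0^S\Psi(|g|/\lambda)\,m.
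\]
As in (i), $\xi_n\to v''/m-g$ weakly in $L^1_m([0,\beta])$ for each $\beta<S$. The first inequality follows from the convexity of $\Phi$, and the second from \eqref{Lr}.
\end{proof}

For the coefficients of \cite{Mo} we obtain the following statement.

\begin{corollary}
Assume $(H1)$ and \eqref{old}. Let $x\in\overline{D(A)}$ and
\[
\int_0^\infty\min\{t,1\}\,a_-(t)|f(t)|\,dt<\infty.
\]
Then \eqref{E}, \eqref{B}, \eqref{C} has a unique weak solution $u$, and $u$ satisfies \eqref{E} a.e. It is strong if $|f|\log^{1/2}(e+|f|)\in L^1_{loc}((0,\infty))$. If $1<r\le2$ and $f\in L^r_{loc}([0,\infty);H)$, then $t^{3/r}u''\in L^r_{loc}([0,\infty);H)$, and $u\in W^{2,r}_{loc}([0,\infty);H)$ when $x\in D(A)$. If $t\sqrt{a_-}\,f\in L^1(0,\infty;H)$, then $u$ is the solution found in \cite{Mo}.
\end{corollary}

\begin{proof}
Under \eqref{old}, $a$ and $b$ are comparable to $a_-\le1$. Hence $S=\infty$, and $s$ and $\vartheta$ are comparable to $t$ on bounded intervals. So the assumption on $f$ is $(H3)$, and Theorems \ref{t1}, \ref{t2} and \ref{t3} apply. To pass from $Lu$ to $u''=(Lu-qu')/p$, use $t^{1/2}u'\in L^2_{loc}([0,\infty);H)$. When $x\in D(A)$, use instead that $(au')'=bLu$ is integrable near $0$, so that $u'$ is bounded there.

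Since $q/p$ is bounded, $s(t)\ge\int_{t-1}^t1/a\ge c/a_-(t)$ for $t\ge1$. A solution with $a_-|u|^2$ bounded is therefore $O(\sqrt s)$ and satisfies \eqref{C}. The last assertion follows by uniqueness.
\end{proof}

\section{Some Comments}

a. \textbf{Conditions $(H3)$ and \eqref{C} are optimal for every $p$ and $q$.}
Take $H=\R$ and $A=0$. If $f=0$, every function $x+cs(t)$ solves \eqref{E}, \eqref{B}. So \eqref{C} cannot be weakened to $u=O(s)$, and bounded solutions are unique for all $A$ if and only if $S=\infty$.

Now let $f\ge0$, and suppose a weak solution satisfying \eqref{C} exists. Then $v''=mg$. Green's formula on $[\alpha,\beta]$, with $\alpha\downarrow0$ and $\beta\uparrow S$, gives
\[
\int_0^SG(\sigma,\cdot)\,mg=h(\sigma)v(0)-v(\sigma)<\infty.
\]
For fixed $\sigma\in(0,S)$, $G(\sigma,\cdot)$ is bounded below by a positive multiple of $\gamma$. Hence $(H3)$ is necessary. If $S=\infty$ and $v$ is bounded, letting $\sigma\to\infty$ gives $\int_0^\infty shbf\,dt<\infty$. If $S<\infty$, this last condition is equivalent to $(H3)$. So the boundedness criterion in Theorem \ref{t1} is sharp as well.

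\bigskip\noindent
b. \textbf{The class $L(\log L)^{1/2}$ is optimal.}
This is already the case for a linear self-adjoint operator.

\begin{proposition}\label{p1}
Let $H=\ell^2$, $A=\operatorname{diag}(4^k)_{k\ge1}$, $p\equiv1$, $q\equiv0$ and $x=0$. Let $\Theta\colon[0,\infty)\to[0,\infty)$ satisfy $\Theta(0)=0$ and
\[
\liminf_{y\to\infty}\frac{\Theta(y)}{y\sqrt{\log y}}=0.
\]
Then there is $f\in L^1(0,\infty;H)$, supported in $[1,2]$, with $\int\Theta(|f|)\,dt<\infty$, for which the solution of Theorem \ref{t1} is not strong. Moreover, the order $(r-1)^{-1/2}$ in Theorem \ref{t3}(iv) cannot be improved.
\end{proposition}

\begin{proof}
Let $f\in L^1$ be supported in $[1,2]$, with components $f_k\ge0$. The component $u_k$ is the bounded solution of $u_k''=4^ku_k+f_k$, $u_k(0)=0$. So for $t<1$,
\[
u_k(t)=-2^{-k}\sinh(2^kt)\int_1^2e^{-2^k\tau}f_k(\tau)\,d\tau.
\]
On the interval $(1-2^{-k},1-2^{-k-1})$ this gives
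\[
|Au(t)|\ge4^k|u_k(t)|\ge2c\,2^k\int_1^{1+2^{-k}}f_k\,d\tau,
\]
with an absolute constant $c>0$. These intervals are disjoint, so
\begin{equation}\label{low}
\int_{1/2}^1|Au|\,dt\ge c\sum_k\int_1^{1+2^{-k}}f_k\,d\tau.
\end{equation}

Let $e^{(n)}=n^{-1/2}(e_1+\dots+e_n)$. Choose numbers $y_j$ with $\log y_j\ge4^j$ and $\Theta(y_j)\le2^{-j}y_j\sqrt{\log y_j}$, growing so fast that $l_j:=j/(y_j\sqrt{\log y_j})$ satisfies $l_{j+1}\le l_j/2$. Put $n_j=\lfloor\log y_j\rfloor$ and
\[
f=\sum_jy_j\,\mathbf 1_{(1+l_j,\,1+2l_j)}\,e^{(n_j)}.
\]
Both $\int|f|$ and $\int\Theta(|f|)$ are at most $\sum j2^{-j}$. Since $2l_j\le1/y_j\le2^{-n_j}$, the right side of \eqref{low} is at least $c\,y_jl_j\sqrt{n_j}\ge cj/2$ for every $j$. As $u''=Au$ a.e.\ in $(0,1)$, we conclude that $u''\notin L^1(1/2,1;H)$.

For the last assertion take $n=\lfloor1/(r-1)\rfloor$ and $f=2^n\mathbf 1_{(1,1+2^{-n})}e^{(n)}$. Then $\|f\|_{L^r}\le2$, while $\|Au\|_{L^r}\ge c\sqrt n$ by \eqref{low}.
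\end{proof}

In particular, maximal $L^1$ regularity fails, and the pointwise derivative in Theorem \ref{t2} need not be locally integrable. We do not know whether weak solutions are always of class $C^1$ on $(0,\infty)$.

\bigskip\noindent
c. \textbf{The exponent $2$ is optimal, and smoothing need not occur at every time.}
In \cite[Section 4, comment d]{Mo} it is suggested that, for smooth $p,q,f$, one has $u(t)\in D(A)$ for all $t>0$. This is reported there to be true when $p\equiv1$, $q\equiv0$, $f\equiv0$. The following example shows that it fails even in that case.

\begin{proposition}\label{p2}
On $H=\R\times\ell^2$ there are a subdifferential $A=\partial\phi$ satisfying $(H1)$ and a bounded strong solution of $u''\in Au$, with $u(0)\in D(A)$, such that:
\begin{enumerate}
\item[(i)] $u''\notin L^r(I;H)$ for every $r>2$ and every open interval $I\subset[1,2]$;
\item[(ii)] $u(t)\notin D(A)$ for all $t$ in a dense $G_\delta$ subset of $[1,2]$.
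\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\eta\in C_c^\infty(-1,1)$ with $\eta(\tau)=\tau^2/2$ for $|\tau|\le1/2$, and a dense sequence $(t_k)_{k\ge1}$ in $[1,2]$. Put $\delta_k=2^{-k}$, $M_k=2^{k/2}/k$, and
\[
y_k(t)=\delta_k^2M_k\,\eta\Big(\frac{t-t_k}{\delta_k}\Big),\qquad\psi_k(t)=e^3\|y_k'\|_\infty\int_t^\infty|y_k'''|\,d\tau.
\]
The $y_k$ are supported in $[1/2,5/2]$. Both $\psi_k(0)$ and $\int|y_k''|^2$ are constant multiples of $\delta_kM_k^2=k^{-2}$. Define
\[
\psi(t)=e^{-t}+\sum_k\psi_k(t),\qquad z(t)=\int_t^\infty(\tau-t)\psi(\tau)\,d\tau,\qquad u=(z,y_1,y_2,\dots).
\]
Then $u\in W^{2,2}(0,\infty;H)$ and $z'(t)\le-e^{-t}$. The set $\mathcal T$ of those $t\ge0$ for which
\[
\xi(t):=(\psi(t),y_1''(t),y_2''(t),\dots)\in H
\]
has full measure and contains $0$ and $[3,\infty)$. Also $u''=\xi$ a.e.

For all $t,\tau\ge0$ we have
\[
|y_k''(\tau)-y_k''(t)|\,|y_k'(\tau)|\le|\psi_k(\tau)-\psi_k(t)|\,|z'(\tau)|,
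\]
because $|z'(\tau)|\ge e^{-3}$ wherever $y_k'(\tau)\ne0$. Each $\psi_k$ is nonincreasing, so for $t,\tau\in\mathcal T$,
\[
\operatorname{sign}(\tau-t)\,\big(\xi(\tau)-\xi(t),u'(\tau)\big)\ge|e^{-\tau}-e^{-t}|\,e^{-\tau}.
\]
Let $N=|u'|^2/2$. Integrating in $\tau$ from $t\in\mathcal T$ to any $t_0\ge0$, we get
\begin{equation}\label{cvx}
N(t_0)\ge N(t)+\big(\xi(t),u(t_0)-u(t)\big)+\tfrac12(e^{-t_0}-e^{-t})^2.
\end{equation}

Define a convex, lower semicontinuous function on $H$ by
\[
\phi(w)=\sup_{t\in\mathcal T}\big\{N(t)+(\xi(t),w-u(t))\big\}.
\]
By \eqref{cvx}, $\phi(u(t_0))\le N(t_0)$ for all $t_0\ge0$. In fact equality holds, since $u$ is Lipschitz and the local integrability of $\xi$ gives $\liminf_{\mathcal T\ni t\to t_0}|\xi(t)|\,|t-t_0|=0$. It follows that $\xi(t)\in\partial\phi(u(t))$ for $t\in\mathcal T$. Since $u(t)\to0$ and $\xi(t)\to0$ as $t\to\infty$, also $0\in\partial\phi(0)$. Thus $u$ is a bounded strong solution with $u(0)\in D(A)$.

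If $(t_k-\delta_k/2,t_k+\delta_k/2)\subset I$, then $\int_I|u''|^r\ge M_k^r\delta_k$. This inclusion holds for infinitely many $k$, and $M_k^r\delta_k\to\infty$ when $r>2$. This proves (i).

Suppose now that $\zeta\in\partial\phi(u(t_0))$, and let $e_k$ be the $k$th unit vector of $\ell^2$. The function $y_k''$ is a Lipschitz function of $e^{-t}$, say with constant $C_k$. By \eqref{cvx}, for all real $\varepsilon$,
\begin{align*}
\varepsilon(\zeta,e_k)&\le\phi(u(t_0)+\varepsilon e_k)-N(t_0)\\
&\le\sup_{t\ge0}\big\{\varepsilon y_k''(t)-\tfrac12(e^{-t_0}-e^{-t})^2\big\}\le\varepsilon y_k''(t_0)+\tfrac12C_k^2\varepsilon^2.
\end{align*}
Hence $(\zeta,e_k)=y_k''(t_0)$ for every $k$. Since $M_k\to\infty$, this is impossible if $|t_0-t_k|<\delta_k/2$ for infinitely many $k$. By Baire's theorem, such $t_0$ form a dense $G_\delta$ subset of $[1,2]$. This proves (ii).
\end{proof}

\section{Application to the method of artificial viscosity}

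In \cite[Section 5]{Mo} it is proposed to approximate the first-order problem $-u'\in Au+f$ by
\begin{equation}\label{visc}
\varepsilon u''-u'\in Au+f,\qquad u(0)=x\in\overline{D(A)}.
\end{equation}
The existence theorem there requires $0\in R(A)$ and $te^{-t/(2\varepsilon)}f\in L^1(0,\infty;H)$. Our results apply to an arbitrary maximal monotone $A$.

Indeed, choose $z\in D(A)$ and $y\in Az$, and replace $A$, $u$, $f$ by $A(\cdot+z)-y$, $u-z$, $f+y$. Here
\[
a=e^{-t/\varepsilon},\qquad b=a/\varepsilon,\qquad s=\varepsilon(e^{t/\varepsilon}-1).
\]
Since $b$ is integrable, the constant $y$ does not affect $(H3)$. So \eqref{visc} has a unique weak solution with $u(t)=o(e^{t/\varepsilon})$ whenever
\[
\min\{t,1\}\,e^{-t/\varepsilon}f\in L^1(0,\infty;H).
\]
This solution satisfies the inclusion a.e., and it is strong if $f$ is locally in $L(\log L)^{1/2}$. Estimate \eqref{stab} gives
\[
|u(t)-\tilde u(t)|\le|x-\tilde x|+\int_0^t|f-\tilde f|\,d\tau+\int_t^\infty e^{-(\tau-t)/\varepsilon}|f-\tilde f|\,d\tau.
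\]
For integrable $f-\tilde f$ the last term tends to $0$ with $\varepsilon$, and what remains is the usual stability estimate for the first-order problem.

\end{document}
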